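\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Open problem}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\wc}{\preccurlyeq}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Eberlein algebras and perfect Lie groups]{Eberlein subalgebras of Fourier--Stieltjes algebras and perfect Lie groups}
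\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any locally compact group. We prove that a closed translation-invariant Eberlein subalgebra of $B(G)$ that separates points must contain $A(G)$, unless all its functions are analytic along a nontrivial one-parameter subgroup coming from a perfect Lie group. The exception does occur, even for amenable $G$. The reason is that the full C$^*$-algebra of a Lie group lies in the closed linear span of the group elements if and only if the Lie algebra is perfect. We also show that $B_r(G)$ is an Eberlein algebra when $G$ is exact, but not in general. These results settle three problems of Lau and Pham. As an application, we decide the Ruziewicz problem, in its $L^\infty$ form, for every homogeneous space of a connected Lie group that carries an invariant measure.
\end{abstract}

\maketitle

\section{Introduction}

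\noindent In \cite{LP}, A.~T.-M. Lau and H.~L. Pham carry Rieffel's axioms \cite{Ri} for the measure algebra of an abelian group over to the Fourier--Stieltjes algebra $B(G)$ of a locally compact group $G$. One of the axioms, the Eberlein condition, requires the algebra to satisfy the Bochner--Schoenberg--Eberlein theorem. In general, the axioms lead only to a closed translation-invariant Eberlein subalgebra $B$ of $B(G)$ that separates points. Lau and Pham show that $B$ contains the Fourier algebra $A(G)$ if $B$ is conjugation-closed, using \cite{BLS}, or if $G$ has an open subgroup that is amenable as a discrete group, using \cite{BKLS}. Their Open problems 2, 3 and 5 ask whether $B$ always contains $A(G)$, whether it is always conjugation-closed, and whether the reduced Fourier--Stieltjes algebra $B_r(G)$ is always an Eberlein algebra.

Our main result, Theorem \ref{dichotomy}, is a dichotomy valid for every locally compact group. Either $B$ contains $B_r(G)$, or else there is a nontrivial one-parameter subgroup $\gamma$, factoring through a perfect Lie group, such that $f\circ\gamma\in H^\infty(\R)$ for all $f\in B$. Conversely, the largest invariant subalgebra that is analytic along such a $\gamma$ is Eberlein. So the first question has a positive answer for all groups with compact or solvable identity component. It has a negative answer for $PSL_2(\R)$, and even for an amenable connected Lie group. The same examples answer the second question in the negative.

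The Eberlein condition concerns weak containment of representations after $G$ has been made discrete. We prove in Theorem \ref{perfect} that, for a Lie group $G$, the algebra $C^*(G)$ lies in the norm-closed span of the group elements precisely when the Lie algebra is perfect. On such a group, making the topology discrete does not change weak containment at all. The inclusion was studied for compact groups by Chou, Lau and Rosenblatt \cite{CLR}. At the opposite extreme, Bekka and Valette \cite{BV} showed that the dual of a connected Lie group is dense in that of the underlying discrete group exactly when the group is solvable. The deep input to our proof is the restricted spectral gap theorem of Boutonnet, Ioana and Salehi Golsefidy \cite{BIS}, which we need only in dimension three.

The third question is answered in \S\ref{reduced}. The algebra $B_r(G)$ is Eberlein for every exact group, and so for every almost connected group. However, starting from Osajda's groups \cite{Os}, we construct a group with a compact open central subgroup for which it is not. This also rules out the possibility, raised in \cite{LP}, that an amenable open subgroup is enough.

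In \S\ref{integrals}, we apply Theorem \ref{perfect} to the Ruziewicz problem. Let a connected Lie group $G$ act transitively on $X$, preserving a Radon measure. Theorem \ref{ruziewicz} says that the integral is, up to a scalar, the only invariant positive functional on $L^\infty_c(X)$ if and only if the last term of the derived series of $G$ acts transitively. Earlier results concern particular spaces. They include Banach's negative answers for the circle, the line and the plane \cite{Ba}, and the positive answers of Margulis, Sullivan and Drinfeld for the other spheres and Euclidean spaces \cite{Ma1,Su,Dr,Ma2}. More recent ones cover simple Lie groups \cite{BIS}, Euclidean motion groups \cite{BI} and hyperbolic spaces \cite{GMP}.

\section{Preliminaries}

\noindent Representations are unitary and nonzero. They are continuous unless they are said to be representations of $G_d$, the group $G$ with the discrete topology. We write $\lambda_G$ for the left regular representation, $\lambda_{G/H}$ for a quasi-regular representation, $G_0$ for the identity component, and $\Pc(G)$ for the set of continuous positive definite functions $\phi$ with $\phi(e)=1$. For $A(G)$, $B_r(G)$ and $B(G)$, see \cite{Ey}.

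We write $\sigma\wc\pi$ for weak containment, and $\sigma\wc_d\pi$ for weak containment as representations of $G_d$. The latter means that $\norm{\sigma(a)}\le\norm{\pi(a)}$ for every $a$ in the algebra $\C G$ of finitely supported measures. The following facts will be used freely; see \cite[Appendices E--G]{BHV}. Weak containment is preserved by induction, by tensor products, and by composition with continuous homomorphisms. In particular, $\sigma\wc\pi$ implies $\sigma\wc_d\pi$. We have $\pi\otimes\lambda_{G/H}\cong\Ind_H^G(\pi|_H)$. A representation induced from a closed amenable subgroup is weakly contained in $\lambda_G$.

Let $A_\pi$ be the closed span in $B(G)$ of the coefficient functions of $\pi$, and let $B_\pi(G)$ be its weak$^*$-closure. Every nonzero closed subspace of $B(G)$ that is invariant under left and right translations has the form $A_\pi$. Its dual is $\pi(G)''$, and its elements are the coefficient functions of the multiples of $\pi$ \cite{Ar}. It separates points if and only if $\pi$ is faithful.

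\begin{definition}[\cite{Ri,LP}]
A function $\phi\in C(G)$ is an \emph{Eberlein function} for $A_\pi$ if there is a constant $k$ such that
\[
\Big|\sum_i\alpha_i\phi(s_i)\Big|\le k\sup\Big\{\Big|\sum_i\alpha_if(s_i)\Big| : f\in A_\pi,\ \norm f\le1\Big\}
\]
for all finite families $\alpha_i\in\C$, $s_i\in G$. In this paper, an \emph{Eberlein algebra on $G$} is a nonzero closed translation-invariant subalgebra of $B(G)$ that contains all of its Eberlein functions.
\end{definition}

The next lemma is a reformulation of results in \cite[\S3]{LP}. It shows in particular that Eberlein algebras are weak$^*$-closed.

\begin{lemma}\label{hull}
The Eberlein functions for $A_\pi$ are the coefficient functions of the representations $\sigma$ of $G$ with $\sigma\wc_d\pi$.
\end{lemma}
\begin{proof}
The supremum above equals $\norm{\sum\alpha_i\pi(s_i)}$, so the Eberlein functions form the space $B_\pi(G_d)\cap C(G)$. By \cite[2.20]{Ey}, this is a closed translation-invariant subspace of $B(G)$, say $A_\sigma$. A representation has all of its coefficient functions in $B_\pi(G_d)$ exactly when it is weakly contained in $\pi$ as a representation of $G_d$.
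\end{proof}

Lie groups are real and may have any number of components. A Lie algebra $\g$ is \emph{perfect} if $[\g,\g]=\g$. If $G$ is a Lie group, the last term $\p$ of the derived series of $\g$ is a perfect ideal. The corresponding connected subgroup $P$, with its own Lie group topology, is the \emph{perfect core} of $G$. It is normal, and the abstract group $G_0/P$ is solvable.

\section{Lie groups made discrete}

\noindent We regard bounded measures on $G$ as multipliers of $C^*(G)$, with norm $\norm\nu_*=\sup_\pi\norm{\pi(\nu)}$. Let $D(G)$ be the closure of $\C G$ in the multiplier algebra, and set
\[
J(G):=C^*(G)\cap D(G).
\]
This is a closed ideal of $D(G)$. Being closed and translation-invariant, it is also an ideal of $C^*(G)$.

The following is \cite[Theorem B]{BIS}, applied to the dense subgroup of rational points.

\begin{thm}[Boutonnet--Ioana--Salehi Golsefidy]
Let $S_0$ be $SO(3)$ or $PSL_2(\R)$. Let $O\subseteq S_0$ be nonempty, open and relatively compact, and let $U$ be a symmetric neighbourhood of $e$. Then there are a finitely supported probability measure $\mu$ on $U$ and a finite-dimensional subspace $V\subseteq L^2(O)$ such that
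\[
\norm{\mu*F}_2\le\tfrac12\norm F_2\qquad(F\in L^2(O)\ominus V).
\]
\end{thm}

We pass from $L^2$ to arbitrary representations by a local form of the transference method of \cite{CW}.

\begin{lemma}\label{three}
Let $S$ be a connected Lie group with Lie algebra $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. Then $C^*(S)\subseteq D(S)$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_S$ and $|\cdot|$ for Haar measure. Choose a relatively compact open neighbourhood $O$ of $e$ such that the covering map of $S$ onto its adjoint group $S_0$ is injective on $O^3$. Fix a compact neighbourhood $C\subseteq O$ of $e$. Every sufficiently small symmetric open neighbourhood $U$ of $e$ satisfies $U^2C\subseteq O$ and $|U^2C|\le2|C|$.

For such a $U$, apply the theorem to the images of $O^2$ and $U$, and lift the result to $S$. We obtain a finitely supported probability measure $\mu_U$ on $U$ and a finite-rank projection $R$ on $L^2(S)$ with
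\[
\norm{\lambda(\mu_U)F}_2\le\tfrac12\norm F_2+\norm{RF}_2\qquad(F\in L^2(O^2)).
\]
Take $\varepsilon>0$. Let $f=h^**h$, where $h$ is a probability density supported so close to $e$ that $\supp f\subseteq U$ and $\norm{R(1-\lambda(f))}\le\varepsilon$. Set $\nu:=\mu_U*(\delta_e-f)$, a measure supported in $U^2$. Since $0\le\lambda(f)\le1$, we have
\[
\norm{\lambda(\nu)F}_2\le(\tfrac12+\varepsilon)\norm F_2\qquad(F\in L^2(O)).
\]
The same inequality then holds for functions with values in a Hilbert space.

Let $\xi$ be a unit vector in a representation $\pi$, and put $F(x):=1_{U^2C}(x)\pi(x^{-1})\xi$. For $x\in C$ we have $(\lambda(\nu)F)(x)=\pi(x^{-1})\pi(\nu)\xi$. Hence
\[
|C|\,\norm{\pi(\nu)\xi}^2\le(\tfrac12+\varepsilon)^2|U^2C|,
\]
and so $\norm\nu_*\le\sqrt2(\frac12+\varepsilon)$. As $\mu_U*f\in C^*(S)$, the distance from $\mu_U$ to $C^*(S)$ is at most $1/\sqrt2$. The natural map $D(S)/J(S)\to M(C^*(S))/C^*(S)$ is an injective $*$-homomorphism, hence an isometry. So the distance from $\mu_U$ to $J(S)$ is also at most $1/\sqrt2$.

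If $J(S)\ne C^*(S)$, then some representation $\pi$ of $S$ vanishes on $J(S)$. It satisfies $\norm{\pi(\mu_U)}\le1/\sqrt2$ for all $U$. This is impossible, because $\pi(\mu_U)\to1$ strongly as $U$ shrinks to $e$.
\end{proof}

\begin{theorem}\label{perfect}
Let $G$ be a Lie group with Lie algebra $\g$. Then the following are equivalent:
\begin{enumerate}
\item $\g$ is perfect.
\item $C^*(G)\subseteq D(G)$.
\item On $\Pc(G)$, the topologies of pointwise convergence and of uniform convergence on compact sets coincide.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): We may suppose that $\g\ne0$. The span $\mathfrak a$ of all three-dimensional simple subalgebras of $\g$ is invariant under automorphisms, so it is an ideal. Every real simple Lie algebra has such a subalgebra, so $\mathfrak a$ contains a Levi subalgebra of $\g$. Thus $\g/\mathfrak a$ is both solvable and perfect, and hence zero. We may therefore write $\g=\mathfrak s_1+\dots+\mathfrak s_k$ with each $\mathfrak s_j$ simple of dimension three. Let $\iota_j:S_j\to G$ be the corresponding homomorphisms from simply connected groups.

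Pushing measures forward along $\iota_j$ does not increase $\norm\cdot_*$. By Lemma \ref{three}, it follows that $\iota_{j*}f_j\in D(G)$ for every $f_j\in L^1(S_j)$. The product map $S_1\times\dots\times S_k\to G$ is a submersion near the identity. So, if the $f_j$ are probability densities with small supports, then $(\iota_{1*}f_1)*\dots*(\iota_{k*}f_k)$ is an absolutely continuous probability measure supported near $e$. These measures form an approximate identity of $C^*(G)$ lying in the ideal $J(G)$. Hence $J(G)=C^*(G)$.

(ii)$\Rightarrow$(iii): Suppose that $\phi_i\to\phi$ pointwise in $\Pc(G)$. The associated states converge on $\C G$, hence on $D(G)$, and hence on $C^*(G)$. By Raikov's theorem \cite[Appendix C]{BHV}, the convergence is uniform on compact sets.

(iii)$\Rightarrow$(i): Suppose that $\g$ is not perfect. Then there are a local homomorphism $\ell$ from a neighbourhood of $e$ to $\R$ and an $X\in\g$ with $\ell(\exp rX)=r$ for small $r$. Take a unit vector $\xi\in L^2(G)$ supported close to $e$, and let $\phi\in\Pc(G)$ be its coefficient function. The coefficient function of $e^{-it\ell}\xi$ is $\phi_t:=e^{it\ell}\phi$. By Dirichlet's approximation theorem, there is a net $t_j\to\infty$ with $e^{it_jr}\to1$ for every $r\in\R$. Then $\phi_{t_j}\to\phi$ pointwise. But $\phi_t(\exp(\pi X/t))\to-1$ as $t\to\infty$, so the convergence is not uniform near $e$.
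\end{proof}

For a Lie group $G$, let $G^\flat$ be the same group with the topology in which the perfect core is open. This is a Lie group with a perfect Lie algebra.

\begin{corollary}\label{flat}
Let $\sigma$ and $\pi$ be representations of a Lie group $G$. Then $\sigma\wc_d\pi$ if and only if $\sigma\wc\pi$ as representations of $G^\flat$. In particular, if $\g$ is perfect, then every nonzero weak$^*$-closed translation-invariant subalgebra of $B(G)$ is an Eberlein algebra.
\end{corollary}
\begin{proof}
The inequality $\norm{\sigma(a)}\le\norm{\pi(a)}$ extends from $\C G$ to $D(G^\flat)$, which contains $C^*(G^\flat)$. The last assertion follows from Lemma \ref{hull}.
\end{proof}

\section{Invariant subalgebras and one-parameter subgroups}

\noindent In this section, $G$ is an arbitrary locally compact group.

\begin{definition}
Let $\gamma:\R\to G$ be a continuous homomorphism. A representation $\pi$ is \emph{$\gamma$-positive} if $\pi(\gamma(t))=e^{itT}$ with $T\ge0$. We denote by $B_\gamma(G)$ the set of coefficient functions of $\gamma$-positive representations. We call $\gamma$ \emph{perfect} if it is a composition of continuous homomorphisms $\R\to P\to G$, where $P$ is a connected Lie group with a perfect Lie algebra.
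\end{definition}

Direct sums and tensor products of $\gamma$-positive representations are $\gamma$-positive. So $B_\gamma(G)$ is an algebra, and it equals $A_\pi$ for the direct sum $\pi$ of the cyclic $\gamma$-positive representations. For $f\in B_\gamma(G)$, the function $f\circ\gamma$ is the Fourier transform of a measure on $[0,\infty)$. It therefore belongs to $H^\infty(\R)$, and it is constant if $f$ is real. In particular, $A(G)\not\subseteq B_\gamma(G)$ whenever $\gamma$ is nontrivial.

\begin{proposition}\label{hardy}
If $\gamma$ is perfect, then $B_\gamma(G)$ is an Eberlein algebra.
\end{proposition}
\begin{proof}
Let $\gamma$ factor through $\iota:P\to G$, let $\pi$ be $\gamma$-positive, and suppose that $\sigma\wc_d\pi$. Then $\sigma\circ\iota\wc_d\pi\circ\iota$, and so $\sigma\circ\iota\wc\pi\circ\iota$ by Corollary \ref{flat}. Hence $\sigma\circ\gamma\wc\pi\circ\gamma$. For representations of $\R$, this is inclusion of the spectra of the generators, so $\sigma$ is $\gamma$-positive. Now apply Lemma \ref{hull}.
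\end{proof}

We shall show that these algebras are the only obstruction. In the next two lemmas, $B=A_\pi$ is a subalgebra of $B(G)$ that separates points, and $\Pi:=\bigoplus_{n\ge1}\pi^{\otimes n}$, so that $B=A_\Pi$. For a compact subgroup $N$, let $\Hc^N$ be the space of $N$-fixed vectors of $\Pi$. The first lemma uses the classical device of replacing conjugates by exterior powers.

\begin{lemma}\label{fixed}
Let $K$ be a compact subgroup of $G$, and let $N:=\overline{[K,K]}$. Then:
\begin{enumerate}
\item Every irreducible representation of $N$ occurs in $\Pi|_N$.
\item An element of $G$ that fixes every vector of $\Hc^N$ belongs to $N$.
\item If a one-parameter subgroup $\gamma$ commutes with $K$ and has a nonnegative generator on $\Hc^N$, then $\pi$ is $\gamma$-positive.
\end{enumerate}
\end{lemma}
\begin{proof}
If $V$ is a $K$-invariant subspace for $\pi$ of finite dimension $d\ge1$, then $\bigwedge^dV$ is a line in $\Hc^N$. Write the space of $\pi$ as an orthogonal sum of such subspaces $V_j$.

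Let $N'$ be any closed subgroup of $\prod_jSU(V_j)$. The algebra generated by the coefficient functions of $N'$ on the $V_j$ contains the determinants, and hence the constants. By Cramer's rule, it is conjugation-closed. So it is dense in $C(N')$, and by Schur orthogonality every irreducible representation of $N'$ occurs in a tensor product of some of the $V_j$. Taking $N'=\pi(N)\cong N$ gives (i).

Suppose that $g$ fixes every vector of $\Hc^N$. Then it fixes the top exterior power of each $V_j$ pointwise, so $\pi(g)\in\prod_jSU(V_j)$. Let $N'$ be the closed subgroup generated by $\pi(N)$ and $\pi(g)$. By the previous paragraph, in each irreducible representation of $N'$ the vectors fixed by $\pi(N)$ are fixed by $N'$. Thus $L^2(N'/\pi(N))$ consists of constants, and $N'=\pi(N)$. Since $\pi$ is faithful, (ii) follows.

Finally, suppose that $\gamma$ commutes with $K$ and that $\pi$ is not $\gamma$-positive. For some $c>0$, the spectral subspace of $\pi\circ\gamma$ for $(-\infty,-c]$ is nonzero. It is $K$-invariant, so it contains some $V$ as above. The line $\bigwedge^dV\subseteq\Hc^N$ lies in the spectral subspace of $\Pi\circ\gamma$ for $(-\infty,-dc]$. This proves (iii).
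\end{proof}

The second lemma extracts regular representations from high powers of a positive definite function, in the tradition of Burnside's theorem on tensor powers (cf.\ \cite{BLS}). In the absence of real functions, we use a function with vanishing derivative at $e$ and apply Laplace's method.

\begin{lemma}\label{laplace}
Let $H$ be a subgroup of $G$ carrying a locally compact group topology for which the inclusion is continuous. Let $N$ be a compact normal subgroup of $H$ such that $H/N$ is a connected Lie group, with Lie algebra $\h$. Suppose that:
\begin{enumerate}
\item $\Hc^N\ne0$, and no element of $G\setminus N$ fixes every vector of $\Hc^N$;
\item no nonzero $X\in\h$ has a nonnegative generator on $\Hc^N$.
\end{enumerate}
For $f\in C_c(H/N)$, let $u_f$ equal $\langle\lambda_{H/N}(\cdot)f,f\rangle$ on $H$ and $0$ on $G\setminus H$. Let $F_1$ be compact in $H$, and let $F_2\subseteq G\setminus H$ be compact in $G$. Then $u_f$ is a uniform limit on $F_1\cup F_2$ of positive definite functions in $B$.
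\end{lemma}
\begin{proof}
Let $\Mc$ be the set of those $\phi\in B\cap\Pc(G)$ that equal $1$ on $N$ and induce a smooth function on $H/N$. This set is convex and closed under products. Its members are $N$-bi-invariant, and it contains the coefficient functions of the smooth unit vectors of $\Hc^N$. For $\phi\in\Mc$, write
\[
\phi(\exp X)=1+i\,m_\phi(X)-\tfrac12q_\phi(X)+O(|X|^3)\qquad(X\in\h).
\]
Here $m_\phi(X)$ and $q_\phi(X)$ are the first two moments of the probability measure with characteristic function $t\mapsto\phi(\exp tX)$. So they are real, they are affine in $\phi$, and $q_\phi\ge m_\phi^2$.

The convex set $\{m_\phi:\phi\in\Mc\}\subseteq\h^*$ has $0$ as an interior point. For otherwise some $X\ne0$ would satisfy $m_\phi(X)\ge0$ for all $\phi\in\Mc$. This contradicts (ii), since the smooth vectors form a core for the generator of $X$. Consequently, every $\psi\in\Mc$ can be \emph{centred}: there are $\psi'\in\Mc$ and $0<t<1$ such that $\phi=t\psi+(1-t)\psi'$ has $m_\phi=0$.

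Average finitely many elements of $\Mc$ whose first moments span $\h^*$, and centre the result. We obtain $\phi_0\in\Mc$ with $m_{\phi_0}=0$ and with $q_{\phi_0}$ positive definite. Then $|\phi_0|<1$ on $U\setminus N$ for some open neighbourhood $U$ of $N$ in $H$.

Let $E\subseteq H$ be the preimage of $\supp f$. The set
\[
C:=(E^{-1}F_1E\setminus U)\cup E^{-1}F_2E
\]
is compact in $G$ and disjoint from $N$. By (i) and the density of smooth vectors, for each $g\in C$ there is a $\psi\in\Mc$ with $\psi(g)\ne1$. Then $(\psi+\psi^2)/2$ has modulus less than $1$ near $g$. Average finitely many of these functions, centre the result, and average it with $\phi_0$. This gives $\phi\in\Mc$ such that $m_\phi=0$, the form $q_\phi$ is positive definite, and
\[
|\phi|<1\quad\text{on}\quad E^{-1}(F_1\cup F_2)E\setminus N.
\]

Put $d:=\dim\h$, and define
\[
\phi_n(g):=n^{d/2}\int_{H/N}\int_{H/N}f(x)\overline{f(y)}\,\phi(y^{-1}gx)^n\,dx\,dy\qquad(g\in G).
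\]
This function is positive definite. It belongs to $B$, being a norm-convergent integral of translates of $\phi^n$. Since $|\phi|<1$ on the compact set $E^{-1}F_2E$, we have $\phi_n\to0$ uniformly on $F_2$. For $g\in F_1$, the substitution $x=g^{-1}yz$ gives
\[
\phi_n(g)=n^{d/2}\int_{H/N}\phi(z)^nw_g(z)\,dz,\qquad w_g(z):=\int_{H/N}f(g^{-1}yz)\overline{f(y)}\,dy.
\]
The $w_g$ are uniformly bounded, equicontinuous, and supported in the image of $E^{-1}F_1E$. Moreover, $w_g(e)=u_f(g)$. The part of the integral outside any neighbourhood of $e$ decays exponentially. Near $e$, put $z=\exp(X/\sqrt n)$. Then $\phi(z)^n\to e^{-q_\phi(X)/2}$, and $|\phi(z)|^n\le e^{-q_\phi(X)/4}$. By dominated convergence, $\phi_n\to cu_f$ uniformly on $F_1$, where $c=\int_\h e^{-q_\phi(X)/2}\,dX>0$.
\end{proof}

We shall use two structural facts. The first is the local splitting theorem of Iwasawa and Glushkov (\cite{Gl}; see also \cite[\S4]{HK}). It provides a compact subgroup $K\subseteq G$, a connected Lie group $L$ and a continuous homomorphism $\iota:L\to G$ such that
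\begin{equation}\label{split}
K\times L\to G,\qquad(k,l)\mapsto k\,\iota(l),
\end{equation}
is an open homomorphism with discrete kernel. The second is that a connected Lie subgroup of $GL_n(\R)$ with a perfect Lie algebra is closed. This holds because a perfect linear Lie algebra is algebraic \cite[7.9]{Bo}.

\begin{theorem}\label{dichotomy}
Let $G$ be a locally compact group, and let $B$ be an Eberlein algebra on $G$ that separates points. Then exactly one of the following holds:
\begin{enumerate}
\item $B_r(G)\subseteq B$.
\item $B\subseteq B_\gamma(G)$ for some nontrivial perfect one-parameter subgroup $\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have seen that the two cases exclude each other. Suppose that (ii) fails, and keep the notation $\pi$ and $\Pi$.

Take $K$, $L$ and $\iota$ as in \eqref{split}, and set $G_1:=K\iota(L)$, an open subgroup. Since $K$ is compact, $\iota^{-1}(K)$ is a discrete normal subgroup of $L$, and so it is central. Let $P$ be the perfect core of $L$. Set $N:=\overline{[K,K]}$ and $H:=N\iota(P)$, and give $H$ the quotient topology from $N\times P$. Then $\bar P:=H/N$ is a connected Lie group with Lie algebra $\p$. Also $H$ is normal in $G_1$, and $G_1/H$ is solvable, being a quotient of $(K/N)\times(L/P)$.

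For nonzero $X\in\p$, the one-parameter subgroup $t\mapsto\iota(\exp tX)$ is nontrivial and perfect, and it commutes with $K$. As (ii) fails, Lemma \ref{fixed} shows that the hypotheses of Lemma \ref{laplace} hold. So each $u_f$ is a pointwise limit of positive definite functions in $B$. The $u_f$ are the coefficient functions of a generating set of vectors for $\Ind_{H_d}^{G_d}\lambda_{\bar P}$. Hence
\begin{equation}\label{ind}
\Ind_{H_d}^{G_d}\lambda_{\bar P}\wc_d\pi.
\end{equation}

Let $\sigma:=\lambda_{G_1/N}$. Its restriction to $H$ defines a representation $\bar\sigma$ of $\bar P$, and we \emph{claim} that $\bar\sigma\wc\lambda_{\bar P}$. Indeed, $k\iota(l)\mapsto\Ad l$ is a well-defined continuous homomorphism from $G_1$ to the general linear group of the Lie algebra of $L$. It induces an isomorphism of $\bar P/Z$ onto the closed subgroup $\Ad P$, where $Z$ is a closed central subgroup of $\bar P$. It follows that a coefficient function $v$ of $\bar\sigma$ given by vectors in $C_c(G_1/N)$ has compact support modulo $Z$. So $v=vw$ for some $w\in A(\bar P/Z)$. Thus $v$ is a coefficient function of
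\[
\bar\sigma\otimes\lambda_{\bar P/Z}\cong\Ind_Z^{\bar P}(\bar\sigma|_Z)\wc\lambda_{\bar P}.
\]
Since $C_c(G_1/N)$ is dense in $L^2(G_1/N)$, the claim follows.

The discrete group $G_1/H$ is amenable. Therefore
\[
\sigma\wc_d\sigma\otimes\lambda_{(G_1)_d/H_d}\cong\Ind_{H_d}^{(G_1)_d}\bar\sigma\wc_d\Ind_{H_d}^{(G_1)_d}\lambda_{\bar P}.
\]
Now induce to $G_d$. Since $G_1$ is open, the left-hand side becomes the continuous representation $\lambda_{G/N}$. By \eqref{ind}, we obtain $\lambda_{G/N}\wc_d\pi$. As $B$ is Eberlein, it contains the coefficient functions of $\lambda_{G/N}$. As $B$ is an algebra, it also contains those of $\Pi\otimes\lambda_{G/N}\cong\Ind_N^G(\Pi|_N)$. By Lemma \ref{fixed}(i), $\lambda_G=\Ind_N^G\lambda_N$ is contained in a multiple of this representation. So $A(G)\subseteq B$, and then $B_r(G)\subseteq B$ because $B$ is weak$^*$-closed.
\end{proof}

Together with Proposition \ref{hardy}, this gives the full answer to \cite[Open problem 2]{LP}.

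\begin{corollary}\label{criterion}
Let $G$ be a locally compact group. Then the following are equivalent:
\begin{enumerate}
\item Every Eberlein algebra on $G$ that separates points contains $A(G)$.
\item No faithful representation of $G$ is $\gamma$-positive for a nontrivial perfect $\gamma$.
\end{enumerate}
These conditions hold if $G_0$ is solvable or compact. For a connected simple Lie group with trivial centre, they fail if and only if the group is noncompact and of Hermitian type.
\end{corollary}
\begin{proof}
Only the last two assertions remain to be proved. If $G_0$ is solvable, then every perfect $\gamma$ is trivial. If $G_0$ is compact, then its representations are sums of finite-dimensional ones. In each of these, the generator of a perfect $\gamma$ has trace zero, so it vanishes if it is nonnegative.

Let $G$ be simple with trivial centre. The elements of $\g$ with a nonnegative generator in a given faithful representation form a closed invariant convex cone containing no line. A nonzero cone of this kind exists only in the Hermitian case \cite{Vi}. In that case, realise the symmetric space as a bounded circular domain in $\C^n$, and let $G$ act on the square-integrable holomorphic $n$-forms. This representation is nontrivial, hence faithful. The circle of rotations, suitably oriented, acts with weights $n,n+1,\dots$.
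\end{proof}

In particular, if $G$ is amenable and $G_0$ is solvable or compact, then $B(G)$ is the only Eberlein algebra on $G$ that separates points. Amenability alone is not enough.

\begin{example}
Let $G$ be the semidirect product of the Heisenberg group $\C^2\times\R$ by $SU(2)$. This group is connected and amenable, and its Lie algebra is perfect. Let $\gamma$ parametrise the central subgroup $\R$. The positive spectral subspace of $\lambda_G\circ\gamma$ carries a subrepresentation $\pi$ with $\lambda_G\cong\pi\oplus\bar\pi$, so $\pi$ is faithful. Thus $B_\gamma(G)$ is an Eberlein algebra that separates points and does not contain $A(G)$. It is not conjugation-closed, since its real functions are constant along $\gamma$.

The weak$^*$-closure of $B_\gamma(G)$ in $B(G_d)$ is a translation-invariant algebra whose continuous members are exactly those of $B_\gamma(G)$. So it is not conjugation-closed either. This answers both forms of \cite[Open problem 3]{LP}.
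\end{example}

For Lie groups, Lemma \ref{laplace} also identifies what can replace conjugation-closedness in \cite[Theorem 1.3]{BLS}. The discrete case is proved in \cite[\S3]{LP}.

\begin{corollary}
Let $G$ be a Lie group, and let $B$ be a nonzero weak$^*$-closed translation-invariant subalgebra of $B(G)$ that separates points. Then either $B_r(G)\subseteq B$, or $B\subseteq B_\gamma(G)$ for some nontrivial one-parameter subgroup $\gamma$.
\end{corollary}
\begin{proof}
If the second case fails, apply Lemma \ref{laplace} with $H=G_0$ and $N=\{e\}$. Since $G_0$ is open, each $u_f$ is a limit, uniformly on compact sets, of positive definite functions in $B$. So $u_f\in B$. The translates of these functions span a dense subspace of $A(G)$.
\end{proof}

\section{The reduced Fourier--Stieltjes algebra}\label{reduced}

\noindent A locally compact group is exact if and only if it has a topologically amenable action on some compact space $Y$ \cite{BCL,OS}. For such an action, the full and reduced crossed products of $C(Y)$ coincide. Amenable groups and closed subgroups of almost connected groups have such actions. For the last two facts, see \cite{AD}.

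\begin{theorem}\label{exact}
If $G$ is exact, then $B_r(G)$ is an Eberlein algebra.
\end{theorem}
\begin{proof}
Let $\sigma\wc_d\lambda_G$. By Arveson's theorem, the $*$-homomorphism $\lambda_G(a)\mapsto\sigma(a)$, $a\in\C G$, extends to a unital completely positive map $\Phi$ on $\mathcal B(L^2(G))$. The operators $\lambda_G(s)$ lie in its multiplicative domain.

Take $Y$ as above and fix $y\in Y$. For $f\in C(Y)$, let $\Psi(f)$ be the image under $\Phi$ of multiplication by $g\mapsto f(gy)$. Then $\Psi$ is unital and completely positive, and $\Psi(s\cdot f)=\sigma(s)\Psi(f)\sigma(s)^*$. On the Stinespring space of $\Psi$, the formula
\[
\tilde\sigma(s)(f\otimes\xi):=(s\cdot f)\otimes\sigma(s)\xi
\]
defines a continuous representation containing $\sigma$. Together with the action of $C(Y)$, it forms a covariant pair, whose integrated form factors through $C(Y)\rtimes_rG$. Hence $\norm{\tilde\sigma(h)}\le\norm{\lambda_G(h)}$ for $h\in C_c(G)$, and so $\sigma\wc\lambda_G$. Now apply Lemma \ref{hull}.
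\end{proof}

For the counterexample, we recall some graphical small cancellation theory. By \cite{LPS} with $p=37$, there are finite connected $38$-regular graphs $\Theta_1,\Theta_2,\dots$ whose adjacency eigenvalues are all at least $-2\sqrt{37}$, whose girths $g(\Theta_m)$ tend to infinity, and whose diameters are bounded by a fixed multiple of their girths. Pass to a subsequence with rapidly increasing girths, all at least $48$.

By \cite[Theorem 1]{Os}, these graphs can be oriented and labelled by a finite set $S$ so that the condition $C'(1/24)$ holds. This means that reduced paths have reduced labels, and that the label of a reduced path of length at least $g(\Theta_m)/24$ in $\Theta_m$ occurs on no other path in the family. Let $F$ be the free group on $S$, let $W$ be the normal subgroup generated by the labels of closed paths, and set $\Gamma:=F/W$. Let $Y$ now denote the Cayley graph of $\Gamma$. We use the following facts from \cite{Ol}, \cite[\S2]{Gr} and \cite[\S2]{GS}.
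\begin{itemize}
\item[(a)] The graph $Y$ is simple, and every label-preserving map $\Theta_m\to Y$ is an isometric embedding. We call the images \emph{relators}. By the labelling condition, a reduced path of length at least $g(R)/24$ in a relator $R$ lies in no other relator.
\item[(b)] Every simple cycle in $Y$ bounds a disc diagram with the following property. Each face is bounded by a simple cycle of some relator $R$, and its interior arcs have length less than $g(R)/24$.
\item[(c)] The presentation of $\Gamma$ obtained from free bases of the groups $\pi_1(\Theta_m)$ is aspherical. Consequently, $W/[F,W]$ is free abelian on the union of these bases.
\end{itemize}

\begin{lemma}\label{forest}
The edges of $Y$ can be partitioned into a forest and a family of pairwise vertex-disjoint subgraphs, each contained in a relator.
\end{lemma}
\begin{proof}
View $Y$ as a metric graph. Call a point $v$ a \emph{fork} if two geodesics from $v$ to $e$ start in different directions. We \emph{claim} that any two such geodesics have initial segments of length at least $g(R)/4+1$ in a common relator $R$. This is Strebel's argument for bigons (cf.\ \cite{GS}), which we recall.

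Follow the geodesics until they first meet again, and fill the resulting simple cycle by a diagram as in (b). If there is only one face, the claim is clear. Otherwise, Lyndon's formula \cite[Theorem V.4.3]{LS} gives $\sum(4-i)\ge6$. Here the sum runs over the faces meeting the boundary in a single arc, and $i\ge1$ is the number of interior arcs of the face. If $i\le3$, then the exterior arc is longer than half of the perimeter of the face. It is then not geodesic, so it has one of the two corners of the bigon in its interior. Hence exactly two faces make positive contributions, one at each corner, and both have $i=1$. The face at $v$, lying in a relator $R$, is thus bounded by initial segments of the two geodesics and an arc of length less than $g(R)/24$. Neither segment is longer than half of the perimeter. So each has length at least $11g(R)/24\ge g(R)/4+1$, as claimed.

By (a), a geodesic cannot have such initial segments in two different relators. It follows that, for a given fork $v$, the same relator $R(v)$ serves for all geodesics from $v$ to $e$.

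Say that a vertex is \emph{tied} to $R$ if every geodesic from it to $e$ has an initial segment of length $g(R)/4$ in $R$. By (a), a vertex is tied to at most one relator. Each edge has a unique point farthest from $e$, which we call its \emph{top}. The top is either an endpoint or the midpoint, and in the latter case it is a fork.

If the top of an edge is a fork $v$, then the edge lies in $R(v)$ and both of its endpoints are tied to $R(v)$. Grouping these edges according to $R(v)$ therefore gives vertex-disjoint subgraphs of relators. The remaining edges contain no cycle, since a point of a cycle farthest from $e$ is a fork.
\end{proof}

\begin{lemma}\label{bottom}
Let $V\subseteq\Gamma$ induce a subgraph of $Y$ of maximum degree at most $38$. Then its adjacency operator satisfies $-A_V\le19+3\sqrt{37}$.
\end{lemma}
\begin{proof}
A forest of maximum degree at most $38$ has adjacency norm at most $2\sqrt{37}$. Let $A$ be the adjacency operator of some $\Theta_m$, and let $A'$ be that of a subgraph. For real $\xi$, summing over the edges $xy$ of $\Theta_m$, we have
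\begin{align*}
-\langle A'\xi,\xi\rangle&\le\sum_{xy}\big(|\xi_x\xi_y|-\xi_x\xi_y\big)\\
&=\tfrac12\langle A|\xi|,|\xi|\rangle-\tfrac12\langle A\xi,\xi\rangle\le(19+\sqrt{37})\norm\xi^2.
\end{align*}
Add the two bounds, using Lemma \ref{forest}.
\end{proof}

Note that $19+3\sqrt{37}<38$.

\begin{theorem}\label{counter}
There is a second countable, totally disconnected, locally compact group $G$, with a compact open central subgroup, such that $B_r(G)$ is not an Eberlein algebra.
\end{theorem}
\begin{proof}
Let $K:=\{\pm1\}^{\mathbb N}$, and let $z_m\in K$ have $-1$ in the $m$th place only. By (c), there is a conjugation-invariant homomorphism $\alpha:W\to K$ such that $\alpha(w)=z_m^{|w|}$ whenever $w$ is the label of a closed path in $\Theta_m$. Here $|w|$ is the length of $w$. The group
\[
\tilde\Gamma:=(F\times K)/\{(w,\alpha(w)):w\in W\}
\]
is a central extension of $\Gamma$ by $K$, in which each $w\in W$ equals $\alpha(w)$. Give it the topology in which $K$ is compact and open. Let $\Lambda:=\bigoplus_\Gamma\Z/2\Z$, with the shift action of $\Gamma$, and set $G:=\Lambda\rtimes\tilde\Gamma$.

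The characters of $\Lambda$ correspond to the subsets $M\subseteq\Gamma$. In this way, $\C\Lambda$ is the algebra of functions of $M$ that depend on finitely many coordinates. For $\chi\in\widehat K$, let $\pi_{M,\chi}$ be induced from the character $(M,\chi)$ of the open abelian subgroup $\Lambda\times K$. Then $\pi_{M,\chi}\wc\lambda_G$. This representation acts on the functions $\xi$ on $\tilde\Gamma$ that satisfy $\xi(kg)=\chi(k)\xi(g)$ and are square-summable modulo $K$. The group $\tilde\Gamma$ acts by right translations, and $b\in\C\Lambda$ acts as multiplication by $g\mapsto b(g^{-1}M)$.

Define a projection $p\in\C\Lambda$ by setting $p(M)=1$ exactly when $e\in M$ and $e$ has at most $38$ neighbours in $M$. Put
\[
a:=-p\sum_{s\in S}(s+s^{-1})\,p\in\C G.
\]
Then $\pi_{M,1}(a)=-A_V$, where $V$ is the set of points of $M$ with at most $38$ neighbours in $M$. The representation $\lambda_{G/K}$ is the direct integral of the $\pi_{M,1}$. So Lemma \ref{bottom} gives
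\begin{equation}\label{gap}
\lambda_{G/K}(a)\le19+3\sqrt{37}<38.
\end{equation}

Now let $\chi\ne1$, and choose $m$ with $\chi(z_m)=-1$. Let $R$ be a copy of $\Theta_m$ through $e$, with vertex set $M$. Set $\xi(kw):=\chi(k)(-1)^{|w|}$ whenever $k\in K$ and $w$ is the label of a path in $R$ starting at $e$, and set $\xi:=0$ elsewhere. This is well defined: if two such paths have the same endpoint, then their labels satisfy $w'=z_m^{|w|+|w'|}w$ in $\tilde\Gamma$. By (a), $R$ is an induced subgraph of $Y$, and so $\pi_{M,\chi}(a)\xi=38\xi$. Normalising $\xi$, we obtain $\phi_\chi\in\Pc(G)\cap B_r(G)$ with
\[
\phi_\chi|_K=\chi\quad\text{and}\quad\langle\phi_\chi,a\rangle=38.
\]

Every finite subset of $K$ generates a finite subgroup, so some nontrivial character of $K$ equals $1$ on it. Hence the $\phi_\chi$ have a pointwise cluster point $\phi$ with $\phi=1$ on $K$ and $\langle\phi,a\rangle=38$. The function $\phi$ is positive definite, so it is constant on the cosets of $K$, and therefore continuous. It satisfies $|\langle\phi,b\rangle|\le\norm{\lambda_G(b)}$ for $b\in\C G$, and so it is an Eberlein function for $B_r(G)$.

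Suppose that $\phi\in B_r(G)$. The Haar measure of $K$ is a central projection in $C_r^*(G)$, which cuts out $C_r^*(G/K)$ and on which $\phi$ takes the value $1$. So $\phi$ is a state of $C_r^*(G/K)$, contradicting \eqref{gap}.
\end{proof}

\section{Invariant integrals on homogeneous spaces}\label{integrals}

\noindent Let $G$ be a connected Lie group, let $H$ be a closed subgroup, and suppose that $X=G/H$ has a nonzero invariant Radon measure $m$. Let $L_c^\infty(X)$ be the space of compactly supported elements of $L^\infty(X,m)$. An \emph{invariant integral} is a $G$-invariant positive linear functional on $L^\infty_c(X)$. Equivalently, it is an invariant finitely additive measure, defined and finite on the relatively compact measurable sets, that vanishes on null sets.

In the following proof, the reduction to almost invariant vectors is that of Rosenblatt \cite{Ro} (see also \cite{Ma2,BIS}). The use of nowhere dense sets goes back to Granirer \cite{Gra} and Rudin \cite{Ru}.

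\begin{theorem}\label{ruziewicz}
Every invariant integral on $X$ is a multiple of $m$ if and only if the perfect core $P$ of $G$ acts transitively on $X$. In particular, the Haar integral is, up to a scalar, the only invariant integral on $G$ if and only if $\g$ is perfect.
\end{theorem}
\begin{proof}
Suppose first that $P$ is transitive. We may then assume that $G=P$, which is unimodular. Let $I$ be an invariant integral.

The dual of the Fr\'echet space $L^1_{\rm loc}(X)$ is $L_c^\infty(X)$. By the bipolar theorem, there is a net $h_i\ge0$ in $L^1_{\rm loc}(X)$ with $\int Fh_i\,dm\to I(F)$ for all $F\in L^\infty_c(X)$. Then $s\cdot h_i-h_i\to0$ weakly for each $s\in G$. Passing to convex combinations, we may suppose that this convergence holds in $L^1_{\rm loc}(X)$. So the functions $\xi_i:=h_i^{1/2}$ satisfy
\[
\norm{1_C(s\cdot\xi_i-\xi_i)}_2\to0\quad\text{and}\quad\norm{1_C\xi_i}_2^2\to I(1_C)
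\]
for every $s\in G$ and every compact $C\subseteq X$.

Fix a probability density $f\in C_c(G)$ and a function $u\in A(G)$ that equals $1$ on $\supp f$ and is supported in a symmetric compact neighbourhood $E$ of $e$. Every bounded measure $\nu$ satisfies $\norm{u\nu}_*\le\norm u\,\norm\nu_*$. So Theorem \ref{perfect} gives, for each $\varepsilon>0$, an $a\in\C G$ supported in $E$ with $\norm{f-a}_*\le\varepsilon$. The trivial representation shows that $|\sum_sa(s)-1|\le\varepsilon$. The representation on $L^2(X)$ shows that
\[
\norm{1_C\,((f-a)*\xi_i)}_2\le\varepsilon\norm{1_{EC}\,\xi_i}_2.
\]
Hence $\limsup_i\norm{1_C(f*\xi_i-\xi_i)}_2\le2\varepsilon I(1_{EC})^{1/2}$. As $\varepsilon$ is arbitrary, the limit is $0$.

By Weil's integration formula, convolution by $f$ on $X$ has a continuous kernel. So there is a constant $c$, depending on $C$, such that eventually $|f*\xi_i|\le c$ on $C$. For $0\le F\le1_C$, we conclude that
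\[
I(F)=\lim_i\int F\,(f*\xi_i)^2\,dm\le c^2\int F\,dm.
\]
Thus $I$ is integration against a locally bounded density. This defines an invariant Radon measure, which must be a multiple of $m$.

Suppose now that $P$ is not transitive. Passing to the universal cover, we may assume that $P$ is closed. Then $Q:=G/P$ is a solvable Lie group. Let $\mathcal K$ be the set of positive functionals on $L_c^\infty(Q)$ that agree with the left Haar integral on $C_c(Q)$ and that vanish on every function supported in a compact nowhere dense set. This is a convex set, compact for pointwise convergence. It is nonempty. Indeed, for each compact nowhere dense $Z$, the Haar measure is a vague limit of nonnegative densities vanishing on $Z$, and we may take a cluster point as $Z$ increases.

The solvable group $Q_d\times Q_d$ acts affinely on $\mathcal K$ by left and right translations, the latter being normalised by the modular function. By amenability, it has a fixed point $J$. Define
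\[
\tilde J(F):=J\Big(gP\mapsto\int_PF(gp)\,dp\Big)\qquad(F\in L_c^\infty(G)).
\]
This functional is left-invariant, and each right translation $R_g$ multiplies it by a scalar. On $C_c(G)$ it is a left Haar integral, so that scalar is $\Delta_G(g)^{-1}$.

For $F\in L^\infty_c(X)$, let $\tilde F$ be its lift to $G$. Choose $\beta\in C_c(G)^+$ with $\int_H\beta(gh)\,dh=1$ whenever $gH\in\supp F$, and set $I(F):=\tilde J(\beta\tilde F)$. If $\beta'$ is another choice, then
\[
\tilde J(\beta\tilde F)=\int_H\tilde J\big(\beta\,(R_h\beta')\tilde F\big)\,dh=\int_H\Delta_G(h)^{-1}\tilde J\big((R_{h^{-1}}\beta)\beta'\tilde F\big)\,dh=\tilde J(\beta'\tilde F).
\]
Here we used that $\Delta_G=\Delta_H$ on $H$. The functional $\tilde J$ commutes with these integrals because the integrands depend norm-continuously on $h$ and are supported in a fixed compact set. So $I$ is a well-defined invariant integral, and it is nonzero on $C_c(X)$.

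The orbits of $P$ are permuted transitively by $G$. Since $X$ is connected, they are not open, so they are of lower dimension and hence null. Take a dense sequence $(g_n)$ in $G$, and a compact set $C\subseteq X$ with $m(C)>0$ that misses all the orbits $Pg_nH/H$. For $F=1_C$, the image in $Q$ of the support of $\beta\tilde F$ is compact and misses the dense set $\{g_nP\}$. So it is nowhere dense, and $I(1_C)=0$. Thus $I$ is not a multiple of $m$.
\end{proof}

\section{Further remarks and open problems}

\noindent Theorem \ref{dichotomy} decides when an Eberlein algebra lies between $B_r(G)$ and $B(G)$. It does not classify the algebras in that interval, and we have not considered Open problems 1, 4 and 6 of \cite{LP}.

\begin{problem}
For which totally disconnected locally compact groups $G$ is $C^*(G)\subseteq D(G)$?
\end{problem}

The proof of Lemma \ref{three} applies whenever the analogue of the restricted spectral gap theorem holds. However, we know of no algebraic criterion that could replace perfectness of the Lie algebra.

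\begin{problem}
Is there an intrinsic description of the groups $G$ for which $B_r(G)$ is an Eberlein algebra?
\end{problem}

This class contains all exact groups by Theorem \ref{exact}, and it trivially contains all discrete groups. By Theorem \ref{counter}, it is not closed under compact central extensions.

\end{document}
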